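\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Zero-SNR Analyticity of the MMSE Forces Gaussianity:\\
A Short Proof by the Argument Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a real random variable with $\E e^{\beta X^2}<\infty$ for some
$\beta>0$, observed in Gaussian noise. Zhang proved that the minimum
mean-square error is analytic at zero signal-to-noise ratio exactly when $X$
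is Gaussian. We give a short proof. We pass from the error to the relative
entropy of the channel output. A Borel transform of its zero-SNR series
equals the even part of $M\log M$, where $M(z)=\E e^{zX}$, plus terms that
vanish at the origin on every branch. Analyticity makes this transform
entire, so the logarithm cannot wind and $M$ has no zeros. The argument uses
no coefficient asymptotics and treats all zeros alike. It also gives the
exact growth rate of the zero-SNR coefficients, and it extends to inputs with
$\E e^{|X|^p}<\infty$ for some $p>1$.
\end{abstract}

\section{Introduction}

A real random variable $X$ is observed at signal-to-noise ratio (SNR)
$s\geq0$ through
\[
    Y_s=\sqrt{s}\,X+Z,
\]
where $Z\sim N(0,1)$ is independent of $X$. Write
\[
    \mmse_X(s)=\E\bigl[(X-\E[X\mid Y_s])^2\bigr],
    \qquad I_X(s)=I(X;Y_s)
\]
for the minimum mean-square error and the mutual information in nats. When
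$\E X^2<\infty$, the two are linked by the I--MMSE identity of Guo, Shamai
and Verd\'u \cite{GSV}:
\begin{equation}
    I_X(s)=\frac12\int_0^s\mmse_X(t)\dd t .
    \label{eq:immse}
\end{equation}

An input with finite moments of all orders has an MMSE that is infinitely
right differentiable at $s=0$ \cite[Proposition~7]{GWSV}. The first terms of
the resulting Taylor series govern communication at low SNR \cite{Verdu},
and the structure of the higher derivatives is studied in
\cite{Ledoux,MPS}. Analyticity at zero can fail, as it does for a symmetric
binary input \cite{GWSV}. Zhang \cite{Zhang} recently showed that, among
sub-Gaussian laws, it fails for every input but the Gaussian ones.

\begin{theorem}[Zhang's rigidity theorem]
\label{thm:main}
Suppose that
\begin{equation}
    \E e^{\beta X^2}<\infty\qquad\text{for some }\beta>0.
    \label{eq:tail}
\end{equation}
Then $\mmse_X$ is analytic at $s=0$ if and only if $X$ is Gaussian.
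\end{theorem}

Constants count as Gaussian. A function on $[0,\infty)$ is called analytic
at zero if its restriction to some $[0,\varepsilon)$ extends holomorphically
to a disc about zero. For $X\sim N(\mu,\sigma^2)$ we have
\begin{equation}
    \mmse_X(s)=\frac{\sigma^2}{1+\sigma^2s},
    \qquad I_X(s)=\frac12\log(1+\sigma^2s),
    \label{eq:gaussian}
\end{equation}
so only the ``only if'' direction needs an argument. The purpose of this
paper is to give a short one. Zhang's two corollaries come with it.

\begin{corollary}[Mutual information and rational MMSE]
\label{cor:zhang}
Assume \eqref{eq:tail}. If $I_X$ is analytic at zero, or if $\mmse_X$ agrees
with a rational function on $(0,\infty)$, then $X$ is Gaussian.
\end{corollary}

The proof also yields two statements that are not in \cite{Zhang}. Let
$M(z)=\E e^{zX}$ be the moment-generating function (MGF), and let
$R\in(0,\infty]$ be the distance from the origin to its nearest complex
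zero, with $R=\infty$ if there is none.

\begin{theorem}[Exact growth rate]
\label{thm:rate}
Assume \eqref{eq:tail}, and let $\sum_n a_ns^n$ be the right Taylor series
of $\mmse_X$ at zero. Then
\[
    \limsup_{n\to\infty}\left(\frac{|a_n|}{n!}\right)^{1/n}=\frac{2}{R^2}.
\]
\end{theorem}

\begin{theorem}[Heavier tails]
\label{thm:tails}
Theorem~\ref{thm:rate} remains true if \eqref{eq:tail} is replaced by the
assumption that $M$ is entire. Theorem~\ref{thm:main} remains true if
\eqref{eq:tail} is replaced by $\E e^{|X|^p}<\infty$ for some $p>1$.
\end{theorem}

The proof of Theorem~\ref{thm:main} has three steps. First, we replace the
MMSE by the relative entropy of $Y_s$ with respect to $Z$. This is a
Gaussian average of $Q\log Q$, where $Q(s,z)=\E e^{zX-sX^2/2}$. Second, we
write a Borel transform $B$ of its zero-SNR series as
\[
    B(z)=\tfrac12\bigl[M(z)\log M(z)+M(-z)\log M(-z)\bigr]
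         +\text{iterated integrals},
\]
where each iterated integral has a factor $z$ in front. Third, we continue
this formula once around a circle through the origin. On our return the
iterated integrals vanish again and $M$ equals $1$ again, so $B(0)$ has
changed by $\pi i$ times the number of zeros of $M(z)M(-z)$ inside the
circle. If the MMSE is analytic, then $B$ is entire and cannot change.

We keep the outline of \cite{Zhang}: the function $Q$, the expansion by
Gaussian moments, the reduction to zeros of $M$, and the use of a Borel
transform to detect them. Our Lemma~\ref{lem:series} takes the place of the
double-Borel identity there. Zhang averages $Q_z^2/Q$, whose singularities
are poles that move with $s$. His proof needs coefficient asymptotics for
simple zeros, a saddle-point analysis of multiple zeros, transport of cycles
on a double cover, and a case analysis to exclude cancellation. None of
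these steps occurs here.

The closest later work concerns whether the MMSE determines the input law.
Koide and Badalov, whose results we know through the account in
\cite[Section~1.5]{LB}, use Zhang's Borel method to obtain identities
between weighted residues. Lara Benitez \cite[Lemma~7.2]{LB} takes the even
part of the MMSE integrand and shows, by means of a convergent primitive,
that certain integrals over circles vanish. Our use of an even part and of a
closed loop is similar. The new ingredient is to work with the logarithm and
to evaluate its monodromy back at the origin, where it simply counts zeros.

Section~\ref{sec:mgf} recalls the zero-free criterion,
Section~\ref{sec:expansion} expands the relative entropy, and
Section~\ref{sec:borel} carries out the continuation.
Section~\ref{sec:completion} draws the conclusions.
Appendix~\ref{app:tails} proves Theorem~\ref{thm:tails} and is not used
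elsewhere. Apart from basic complex analysis, the proof of
Theorem~\ref{thm:main} relies only on \eqref{eq:immse} and Hadamard's
factorization theorem.

\paragraph{Notation.}
The standard Gaussian density is $\phi$. We set $(-1)!!=1$, so that
$\E Z^{2q}=(2q-1)!!$ for all $q\geq0$. Constants $C$ may change from line to
line. Condition \eqref{eq:tail} is in force until the appendix.

\section{The MGF and its zeros}
\label{sec:mgf}

Put
\[
    Q(s,z)=\E e^{zX-sX^2/2},\qquad\text{so that } Q(0,z)=M(z).
\]
Since $|zX|\leq\beta X^2/2+|z|^2/(2\beta)$, the function $Q$ is holomorphic
on $\{|s|<\beta\}\times\C$ by dominated convergence, and there
\begin{equation}
    |Q(s,z)|\leq e^{|z|^2/(2\beta)}\,\E e^{\beta X^2}.
    \label{eq:growth}
\end{equation}
The next lemma is classical, and it is also the starting point of
\cite{Zhang}.

\begin{lemma}[Zero-free criterion]
\label{lem:hadamard}
If $M$ has no complex zero, then $X$ is Gaussian.
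\end{lemma}

\begin{proof}
By Hadamard's theorem \cite{Boas}, a zero-free entire function of finite
order $\rho$ is the exponential of a polynomial of degree at most $\rho$.
By \eqref{eq:growth} we may take $\rho\leq2$. Computing two derivatives of
$\log M$ at zero gives $M(z)=\exp(z\,\E X+z^2\Var(X)/2)$.
\end{proof}

\section{Relative entropy and the zero-SNR expansion}
\label{sec:expansion}

The density of $Y_s$ is $\E\phi(y-\sqrt s\,X)=\phi(y)Q(s,\sqrt s\,y)$. The
relative entropy of $Y_s$ with respect to $Z$ is therefore
\[
    D(s)=\E\log Q(s,\sqrt s\,Y_s)=\E\bigl[(Q\log Q)(s,\sqrt s\,Z)\bigr].
\]
It is related to the mutual information by the standard identity
\begin{equation}
    I_X(s)=\E\log\frac{\phi(Y_s-\sqrt s\,X)}{\phi(Y_s)\,Q(s,\sqrt s\,Y_s)}
          =\frac s2\,\E X^2-D(s).
    \label{eq:ID}
\end{equation}
As $Z$ is symmetric, $D(s)=\E H(s,\sqrt s\,Z)$, where
\[
    H(s,z)=\tfrac12\bigl[(Q\log Q)(s,z)+(Q\log Q)(s,-z)\bigr].
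\]
Because $Q(0,0)=1$, the principal logarithm makes $H$ holomorphic near
$(0,0)$. It is even in $z$, so we may write
\[
    H(s,z)=\sum_{k\geq0}H_k(z)s^k=\sum_{k,q\geq0}h_{k,q}\,s^kz^{2q}.
\]

\begin{lemma}[Expansion at zero]
\label{lem:expansion}
For every $N\geq1$, as $s\downarrow0$,
\[
    D(s)=\sum_{n<N}c_ns^n+O(s^N),
    \qquad\text{where } c_n=\sum_{k+q=n}(2q-1)!!\,h_{k,q}.
\]
\end{lemma}

\begin{proof}
For $0\leq s\leq\beta/4$ and real $z$ we have
\[
    \Bigl|H(s,z)-\sum_{k+q<N}h_{k,q}\,s^kz^{2q}\Bigr|
    \leq C(s+z^2)^N e^{z^2/\beta}.
\]
When $s+z^2$ is small, this is Taylor's theorem in the variables $(s,z^2)$.
Otherwise it follows from \eqref{eq:growth} and the inequality
$|u\log u|\leq1+u^2$ for $u>0$. Now put $z=\sqrt s\,Z$ and take
expectations. The right side is at most $Cs^N(1+Z^2)^Ne^{Z^2/4}$, whose
expectation is $O(s^N)$.
\end{proof}

\section{The Borel transform and its monodromy}
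\label{sec:borel}

\subsection{A series of iterated integrals}

Define
\[
    B(z)=\sum_{n\geq0}\frac{c_n}{(2n-1)!!}\,z^{2n},
    \qquad
    (Tf)(z)=z\int_0^zf(w)\dd w .
\]
The series $B$ is a Borel transform of $\sum c_ns^n$ in the variable
$z^2/2$, with $\Gamma(n+\frac12)/\Gamma(\frac12)$ in place of $n!$. The
operator $T$ is suggested by Gaussian integration by parts, which gives
$\E(Tf)(\sqrt s\,Z)=s\,\E f(\sqrt s\,Z)$ for polynomials $f$.

\begin{lemma}[Formula for the transform]
\label{lem:series}
The series $B$ converges near $z=0$, and there $B=\sum_{k\geq0}T^kH_k$.
\end{lemma}

\begin{proof}
Since $Tz^{2q}=z^{2q+2}/(2q+1)$,
\[
    T^kz^{2q}=\frac{(2q-1)!!}{(2k+2q-1)!!}\,z^{2k+2q}.
\]
The double series $\sum_{k,q}h_{k,q}T^kz^{2q}$ is thus dominated by
$\sum_{k,q}|h_{k,q}||z|^{2k}|z|^{2q}$, which is finite for small $z$.
Grouping its terms by $k+q$ gives $B$, and grouping them by $k$ gives
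$\sum_kT^kH_k$.
\end{proof}

\subsection{Continuation around a zero}

We continue this formula along a curve $z=\varphi(t)$. In the parameter $t$
all the functions involved are single-valued.

\begin{lemma}[Continuation]
\label{lem:continuation}
Let $S\subset\C$ be a bounded convex open set containing $0$. Let $\varphi$
be an entire function with $\varphi(0)=0$ and $M(\varphi)M(-\varphi)\neq0$
on $\overline S$. Let $\ell_\pm$ be the holomorphic logarithms of
$M(\pm\varphi)$ on $S$ with $\ell_\pm(0)=0$. Then there is a holomorphic
function $G$ on $S$, vanishing wherever $\varphi$ does, such that for $t$
near $0$
\begin{equation}
    B(\varphi(t))
    =\tfrac12\bigl[M(\varphi(t))\,\ell_+(t)+M(-\varphi(t))\,\ell_-(t)\bigr]
     +G(t).
    \label{eq:key}
\end{equation}
\end{lemma}

\begin{proof}
Choose $\delta\in(0,\beta)$ so small that $Q(s,\pm\varphi(t))\neq0$ on the
compact convex set $\{|s|\leq\delta\}\times\overline S$. On this set both
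functions have continuous logarithms that vanish at $(0,0)$. Hence
$H(s,\varphi(t))$ extends to a bounded holomorphic function
$\sum_kf_k(t)s^k$ on $\{|s|<\delta\}\times S$. Its coefficient $f_0$ is the
first term on the right of \eqref{eq:key}, and Cauchy's estimate gives
$|f_k|\leq C\delta^{-k}$ on $S$.

In the parameter $t$, the operator $T$ becomes
\[
    (T_\varphi f)(t)=\varphi(t)\int_0^tf(u)\varphi'(u)\dd u .
\]
So Lemma~\ref{lem:series} gives \eqref{eq:key} near $0$ with
$G=\sum_{k\geq1}T_\varphi^kf_k$. Let $L$ bound $|\varphi|$ and $|\varphi'|$
on $S$. Integrating along the segment $[0,t]$, we find by induction on $k$
that
\begin{equation}
    |T_\varphi^kf(t)|\leq\frac{(L^2|t|)^k}{k!}\,\sup_S|f|,\qquad t\in S,
    \label{eq:volterra}
\end{equation}
for every bounded holomorphic $f$ on $S$. The series for $G$ therefore
converges uniformly on $S$. Each of its terms has the factor $\varphi(t)$.
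\end{proof}

\begin{proposition}[Zeros obstruct convergence]
\label{prop:zeros}
If $B$ converges in the disc $|z|<\rho$, then $M$ has no zero in that disc.
\end{proposition}

\begin{proof}
Suppose that $M(a)=0$ with $|a|<\rho$, and note that $a\neq0$. For
$1<\lambda<\rho/|a|$, the circle with diameter $[0,\lambda a]$ lies in the
disc and surrounds $a$. Two such circles meet only at the origin, and
$M(z)M(-z)$ has only countably many zeros, so we can fix a circle that
avoids them all. Parametrize it counterclockwise by
\[
    \varphi(t)=\tfrac12\lambda a\,(1-e^{it}),\qquad 0\leq t\leq2\pi .
\]
Let $S$ be an open rectangle around $[0,2\pi]$, so close to this segment
that $\varphi(\overline S)$ stays in the disc and avoids the zeros of
$M(z)M(-z)$. Both sides of \eqref{eq:key} are holomorphic on $S$, so
\eqref{eq:key} holds throughout $S$.

At $t=0$ and at $t=2\pi$ we have $\varphi=0$, $M(\pm\varphi)=1$ and $G=0$.
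The first point gives $B(0)=0$. By the argument principle, the second gives
\[
    B(0)=\tfrac12\bigl[\ell_+(2\pi)+\ell_-(2\pi)\bigr]=\pi i\,\nu,
\]
where $\nu$ is the number of zeros of $M(z)M(-z)$ inside the circle, counted
with multiplicity. Since $a$ is such a zero, $\nu\geq1$, a contradiction.
\end{proof}

\section{Conclusion of the proof and consequences}
\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Gaussian inputs are covered by \eqref{eq:gaussian}. Conversely, let
$\mmse_X$ be analytic at zero. Then so is $I_X$, by \eqref{eq:immse}, and so
is $D$, by \eqref{eq:ID}. Lemma~\ref{lem:expansion} identifies the Taylor
coefficients of $D$ as the $c_n$, whence $|c_n|\leq C^{n+1}$. It follows
that $B$ is entire. By Proposition~\ref{prop:zeros}, $M$ has no zero, and by
Lemma~\ref{lem:hadamard}, $X$ is Gaussian.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zhang}]
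The preceding proof used only the analyticity of $I_X$. If $\mmse_X$ agrees
with a rational function on $(0,\infty)$, that function has no pole at zero,
because $0\leq\mmse_X\leq\Var(X)$. Then $I_X$ is analytic at zero by
\eqref{eq:immse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
For $r<R$, Lemma~\ref{lem:continuation} with $\varphi(t)=t$ and
$S=\{|t|<r\}$ extends $B$ holomorphically to $S$. Together with
Proposition~\ref{prop:zeros}, this shows that the radius of convergence of
$B$ is exactly $R$. Since $((2n-1)!!/n!)^{1/n}\to2$, the Cauchy--Hadamard
formula gives $\limsup_n(|c_n|/n!)^{1/n}=2/R^2$. Integrating the Taylor
expansion of $\mmse_X$ in \eqref{eq:immse} and comparing with \eqref{eq:ID}
gives $a_n=-2(n+1)c_{n+1}$ for $n\geq1$. The upper limit is therefore the
same for the $a_n$.
\end{proof}

In particular, the zero-SNR series of a non-Gaussian input satisfying
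\eqref{eq:tail} is Gevrey--1 and divergent, as shown in \cite{Zhang}.
Theorem~\ref{thm:rate} adds that the nearest zeros of $M$ always set the
rate, a point that the noncancellation argument of \cite{Zhang} leaves
open. For the symmetric binary input, $M=\cosh$ and $R=\pi/2$, so the rate
is $8/\pi^2$. This matches the Borel singularity at $-\pi^2/8$ found there.

Zhang asks for the weakest tail condition under which
Theorem~\ref{thm:main} holds. Theorem~\ref{thm:tails} is a partial answer.
Our method says nothing about non-Gaussian laws whose MGF is entire and
zero-free, such as the Poisson law, or about laws whose MGF is not entire.

\appendix

\section{Estimates for heavier tails}
\label{app:tails}

We prove Theorem~\ref{thm:tails}. Assume only that $M$ is entire, that is,
$\E e^{r|X|}<\infty$ for every $r>0$. Then $Q$ is smooth and positive on
$[0,\infty)\times\R$, but its Taylor series in $s$,
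\[
    \sum_{k\geq0}Q_k(z)s^k,\qquad
    Q_k=\frac{(-1/2)^k}{k!}\,M^{(2k)},
\]
may diverge. We treat it as a formal series $M(1+u)$, where
$u=\sum_{k\geq1}(Q_k/M)s^k$, and expand
\begin{equation}
    Q\log Q=Q\log M+M\sum_{j\geq1}\gamma_ju^j .
    \label{eq:formal}
\end{equation}
Here the $\gamma_j$ are the Taylor coefficients of $(1+u)\log(1+u)$, so
$|\gamma_j|\leq1$. Taking even parts in $z$ defines the functions $H_k$,
holomorphic near $0$. Their coefficients $h_{k,q}$ are the Taylor
coefficients of the smooth function $H$ at $(0,0)$. The coefficients $c_n$
and the series $B$ are defined as before.

\subsection{The expansion at zero}

We check Lemma~\ref{lem:expansion}. For $0\leq s\leq1$ and $|z|\leq1$,
Taylor's formula of order $2N$ in $(s,z)$ gives
\[
    H(s,z)=\sum_{k+q<N}h_{k,q}\,s^kz^{2q}+O\bigl((s+z^2)^N\bigr).
\]
With $z=\sqrt s\,Z$, this handles the event $|Z|\leq s^{-1/2}$. On the
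complementary event the polynomial has expectation $O(s^N)$, by the Gaussian
tail bound. Also $Q(s,\sqrt s\,y)\leq e^{y^2/2}$, so
$|Q\log Q|\leq1+Qy^2/2$ at the point $(s,\sqrt s\,y)$. The contribution of
$H$ on that event is therefore at most
\[
    \Pp\{|Z|>s^{-1/2}\}+\tfrac12\E\bigl[Y_s^2;\,|Y_s|>s^{-1/2}\bigr]
    \leq s^N\bigl(\E Z^{2N}+\E Y_s^{2N+2}\bigr)=O(s^N).
\]

\subsection{Convergence of the iterated integrals}

Let $S$ and $\varphi$ be as in Lemma~\ref{lem:continuation}. Define $f_k$ on
$S$ as the average of the coefficients of $s^k$ in \eqref{eq:formal} at
$z=\varphi(t)$ and at $z=-\varphi(t)$, with $\ell_\pm(t)$ in place of
$\log M$. Fix $\varepsilon>0$. Cauchy's estimate on circles of large radius,
together with $(2k)!\leq4^k(k!)^2$, gives
\[
    |Q_k|+|Q_k/M|\leq C_\varepsilon\,\varepsilon^kk!
    \qquad\text{on }\pm\varphi(\overline S).
\]
There are at most $2^k$ ways to write $k=k_1+\dots+k_j$ with all
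$k_i\geq1$, and each satisfies $k_1!\cdots k_j!\leq k!/j!$. So the
coefficient of $s^k$ in $u^j$ has modulus at most
$(2\varepsilon)^kk!\,C_\varepsilon^j/j!$. Summing over $j$ yields
$|f_k|\leq C'_\varepsilon(2\varepsilon)^kk!$ on $S$. By
\eqref{eq:volterra},
\[
    |T_\varphi^kf_k(t)|\leq C'_\varepsilon\,(2\varepsilon L^2|t|)^k .
\]
Taking $\varepsilon$ small, we see that $\sum_kT_\varphi^kf_k$ converges
uniformly on $S$.

For $\varphi(t)=t$ and a small disc $S$, this shows that $\sum_kT^kH_k$
converges uniformly near $0$. Its Taylor coefficients can then be computed
term by term, and they are those of $B$. This proves
Lemma~\ref{lem:series}, and Lemma~\ref{lem:continuation} follows as before.
The proofs of Proposition~\ref{prop:zeros} and Theorem~\ref{thm:rate} now
apply unchanged.

\subsection{Gaussianity}

Suppose that $\E e^{|X|^p}<\infty$ with $p>1$. The inequality
$|zX|\leq|X|^p+|z|^{p/(p-1)}$ shows that $M$ is entire of finite order. If
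$\mmse_X$ is analytic at zero, then $M$ has no zero, exactly as in
Section~\ref{sec:completion}. Hadamard's theorem gives $M=e^P$ for a
polynomial $P$. By Marcinkiewicz's theorem \cite{Marcinkiewicz}, the
exponential of a polynomial of degree greater than two is never a
characteristic function. Hence $\deg P\leq2$, and $X$ is Gaussian. The
converse is again \eqref{eq:gaussian}. \qed

\begin{thebibliography}{9}

\bibitem{Boas}
R.~P. Boas, \emph{Entire Functions}, Academic Press, New York, 1954.

\bibitem{GSV}
D.~Guo, S.~Shamai, and S.~Verd\'u, Mutual information and minimum
mean-square error in Gaussian channels, \emph{IEEE Trans. Inform. Theory}
\textbf{51} (2005), 1261--1282.

\bibitem{GWSV}
D.~Guo, Y.~Wu, S.~Shamai, and S.~Verd\'u, Estimation in Gaussian noise:
properties of the minimum mean-square error, \emph{IEEE Trans. Inform.
Theory} \textbf{57} (2011), 2371--2385.

\bibitem{LB}
J.~A. Lara Benitez, A counterexample to the MMSE conjecture,
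arXiv:2612.27963, 2026.

\bibitem{Ledoux}
M.~Ledoux, Heat flow derivatives and minimum mean-square error in Gaussian
noise, \emph{IEEE Trans. Inform. Theory} \textbf{62} (2016), 3401--3409.

\bibitem{MPS}
P.~Mansanarez, G.~Poly, and Y.~Swan, Derivatives of entropy and the MMSE
conjecture, \emph{IEEE Trans. Inform. Theory} \textbf{70} (2024).

\bibitem{Marcinkiewicz}
J.~Marcinkiewicz, Sur une propri\'et\'e de la loi de Gauss,
\emph{Math. Z.} \textbf{44} (1939), 612--618.

\bibitem{Verdu}
S.~Verd\'u, Spectral efficiency in the wideband regime, \emph{IEEE Trans.
Inform. Theory} \textbf{48} (2002), 1319--1343.

\bibitem{Zhang}
Y.~Zhang, Zero-SNR analyticity of the scalar MMSE is equivalent to
Gaussianity, arXiv:2609.15048, 2026.

\end{thebibliography}

\end{document}
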